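\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A Borel criterion for smooth realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an ergodic measure-preserving transformation to be isomorphic to a $C^\infty$ diffeomorphism of a compact manifold that preserves a measure equivalent to volume and whose derivatives grow subexponentially. The only transformations left out are those that are both rigid and of subpolynomial complexity; for them the condition is still sufficient. The condition involves only finite orbit segments. It follows that this form of the smooth realization problem, unlike the isomorphism problem, is Borel, and that a model can be chosen in a Borel way. The model can always be taken to be a limit of conjugates of periodic translations of a torus. We also obtain smooth models for inverse limits of such systems of bounded dimension.
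\end{abstract}

\maketitle

\section{Introduction}

Two problems have accompanied ergodic theory since von Neumann's paper \cite{Ne}. The \emph{isomorphism problem} asks when two measure-preserving transformations (MPT's) are isomorphic, and the \emph{smooth realization problem} asks which of them come from smooth dynamics. We write $\mathcal X$ for the Polish group of invertible MPT's of a standard non-atomic probability space $(\Omega,\mu)$ with the weak topology. As in \cite{FW,Ku}, a \emph{smooth model} of $T\in\mathcal X$ is a $C^\infty$ diffeomorphism of a compact manifold, with an invariant probability measure equivalent to volume, that is isomorphic to $T$.

The first problem has a negative answer in a strong sense. Foreman, Rudolph and Weiss \cite{FRW} proved that isomorphism of ergodic MPT's is not a Borel relation. It remains non-Borel on ergodic diffeomorphisms \cite{FW}, on weakly mixing diffeomorphisms by a theorem of Kunde \cite{Ku}, and on mixing diffeomorphisms of zero entropy by a theorem of Gerber and Kunde \cite{GK}.

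Less is known about the second problem. For a long time the only known general obstruction was infinite entropy. On the positive side, the \emph{approximation by conjugation} (AbC) method of Anosov and Katok \cite{AK} provides models for special families, such as the circular systems used in \cite{FW} and the twisted systems of \cite{Ku}. A recent preprint of OpenAI \cite{OA} constructs an ergodic MPT of zero entropy that has no model with a smooth positive invariant density. So one would like to \emph{recognize} the transformations that have a model. They form an analytic subset of $\mathcal X$, obtained by saturating the diffeomorphisms under a non-Borel equivalence relation, and it is natural to expect another anti-classification theorem. We show that the opposite holds for elliptic and parabolic models.

Call a diffeomorphism $f$ \emph{subexponential} if $\frac1{|n|}\log\|Df^n\|_\infty\to0$ as $n\to\pm\infty$. Examples are translations on nilmanifolds, horocycle maps of compact surfaces, and AbC diffeomorphisms with rapidly growing parameters. No rate of convergence is assumed.

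For a finite partition $P$ let $S(P,\eps,n)$ be the least number of Hamming balls of radius $\eps$ that contain the $P$-names of length $n$ of a set of measure $>1-\eps$ (compare \cite{KT}). We say that $T$ has \emph{subpolynomial complexity} if $\log S(P,\eps,n)/\log n\to0$ for all $P$ and $\eps$. Recall that $T$ is \emph{rigid} if $T^{n_k}\to\id$ for some $n_k\to\infty$. We call $T$ \emph{exceptional} if it has both properties. In particular, no mixing transformation is exceptional.

\begin{maintheorem}\label{thm:A}
The non-exceptional ergodic transformations that have a subexponential smooth model form a Borel subset of $\mathcal X$. There is a Borel map which assigns to each of them such a model on a torus.
\end{maintheorem}

A Borel choice of models was asked for, in the volume-preserving setting, by Rodriguez Hertz \cite[Section 5.1]{Banff}. Theorem~\ref{thm:A} rests on an explicit condition, \emph{shadowability}, which is stated in Definition~\ref{def:shadow}. The same condition shows that approximation by conjugation reaches all of these systems.

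\begin{maintheorem}\label{thm:B}
For a non-exceptional ergodic $T\in\mathcal X$ the following are equivalent.
\begin{enumerate}
\item $T$ is isomorphic to a subexponential $C^\infty$ diffeomorphism of a compact manifold with an absolutely continuous invariant probability measure.
\item $T$ is $d$-shadowable for some $d$.
\item There is a torus on which every $C^\infty$ neighborhood of the identity contains a subexponential smooth model of $T$ that is a $C^\infty$ limit of conjugates of periodic translations.
\end{enumerate}
\end{maintheorem}

The condition also lets us combine unrelated models of finite smoothness, on different manifolds, into one $C^\infty$ model.

\begin{maintheorem}\label{thm:C}
Let a non-exceptional ergodic $T\in\mathcal X$ be the inverse limit of an increasing sequence of factors $T_k$. Suppose that for all $k,r\in\N$ the factor $T_k$ is isomorphic to a subexponential $C^r$ diffeomorphism of a compact manifold of dimension at most $d$, with an absolutely continuous invariant probability measure. Then $T$ has a subexponential smooth model on $\T^{8d+9}$.
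\end{maintheorem}

The factor maps in Theorem~\ref{thm:C} are only measurable, and no bound uniform in $k$ or $r$ is assumed.

These results do not settle the realization problem in full. We do not know whether the set of all MPT's with a smooth model is Borel, even in zero entropy, because our proof needs subexponential growth along every orbit. Also, our conjugacies do not preserve volume. The invariant densities that we obtain are positive almost everywhere, but we do not claim that they are smooth.

\subsection{Strategy of proof}

Manifolds are compact and Riemannian, of constant positive dimension. They may be disconnected or have boundary. For measures, $\|\cdot\|$ denotes total variation distance.

\begin{defn}\label{def:shadow}
A transformation $T\in\mathcal X$ is \emph{$d$-shadowable} if there is $\beta>0$ with the following property. For every finite partition $P$, every $r\in\N$ and every $\eps>0$, there are a manifold $V$ of dimension at most $d$, a smooth positive probability measure $m$ on $V$, and $B\ge1$, such that for infinitely many $H\in\N$ there is a finite-valued measurable map $\xi:\Omega\to V$ satisfying
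\begin{enumerate}[label=(S\arabic*),start=0]
\item on a set $\Omega^0$ of measure $>1-\eps$, points in different atoms of $P$ have $\xi$-images at distance $>1/B$;
\end{enumerate}
and, for every $L\in\N$, there are $g\in\mathrm{Diff}^\infty(V)$ and a coupling $(x,v)$ of $\mu$ and $m$ such that
\begin{enumerate}[label=(S\arabic*)]
\item $\|g^n\|_{C^r}\le Be^{\eps|n|}$ for all $n\in\Z$;
\item $\|g^n_*m-m\|<\eps$ for $|n|\le L$;
\item the set $V^*=\{v:\dist(g^qv,v)>e^{-\eps H}\text{ for }1\le q\le H\}$ has $m(V^*)>\beta$;
\item for each $0\le n\le L$, we have $\dist(g^nv,\xi(T^nx))<e^{-H}$ with probability $>1-\eps$.
\end{enumerate}
\end{defn}

No isomorphism occurs in this definition. The map $g$ may change with $L$ and need not be ergodic or preserve $m$. The data for different $(P,r,\eps)$ need not be related in any way. Most of the paper is devoted to the following theorem.

\begin{thm}\label{thm:real}
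Every $d$-shadowable ergodic $T\in\mathcal X$ satisfies statement \textup{(3)} of Theorem~\ref{thm:B} on the torus $\T^{8d+9}$.
\end{thm}

The converse is easier.

\begin{prop}\label{prop:nec}
Let $T$ be ergodic and non-exceptional. Suppose that for every finite partition $P$, $r\ge2$ and $\eps>0$ there is a factor map $\psi$ from $T$ onto a subexponential $C^r$ diffeomorphism of a manifold of dimension at most $d$, such that $\psi_*\mu$ is absolutely continuous and $P$ agrees with a $\psi$-measurable partition outside a set of measure $\eps$. Then $T$ is $d$-shadowable.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
Statement (1) of Theorem~\ref{thm:B} and the hypothesis of Theorem~\ref{thm:C} each imply the hypothesis of Proposition~\ref{prop:nec}. Now apply Theorem~\ref{thm:real}. The implication (3)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{rem*}
Shadowability can be checked without knowing a model, and Theorem~\ref{thm:real} applies to exceptional transformations too. For an odometer, take $V=\Z/q\times\T$, where the cyclic factor $\Z/q$ nearly determines $P$. Given $H$, take a much larger cyclic factor $\Z/Q$ with $q\mid Q$, and a reduced fraction $p/Q\in[\frac1{3H},\frac1{2H}]$. Then $\xi(x)=(x\bmod q,\,px/Q)$ and the translation by $(1,p/Q)$ satisfy Definition~\ref{def:shadow}.
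\end{rem*}

\subsection{Outline of the paper}

We build periodic diffeomorphisms $F_j=K_jE_jK_j^{-1}$. During most of its period, $E_j$ imitates one of the maps $g$ of Definition~\ref{def:shadow}. In the short remaining time it undoes this motion. We perturb $E_j$ there, so that the starting point of the next run is dictated by a better approximation of $T$, which is stored in the fine digits of the coordinates. The rule that dictates the starting points is an arbitrary permutation of exponentially many cubes, and the time available is only proportional to the logarithm of their number. The usual AbC estimates, which need polynomial time, do not apply.

Section~\ref{sec:words} overcomes this by conjugating very small maps with a weak contraction that acts for a long time. This mechanism is familiar from the study of distortion in diffeomorphism groups; see Avila \cite{Av} and Militon \cite{Mi}. We combine it with three devices from the theory of computation: Bennett's method of computing and then erasing \cite{Bn}, the use of registers with unknown contents as in Ben-Or and Cleve \cite{BC}, and Bene\v s networks \cite{Be}.

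Section~\ref{sec:step} contains the inductive step. Its coding lemma is a copying argument in the spirit of Ornstein's theory \cite{Or}, with control of the complexity of the code. The step also resets the phase of the previous periodic approximation, which is the role of the twist in \cite{AK,Ku}. We prove Theorem~\ref{thm:real} in Section~\ref{sec:proof}, and Proposition~\ref{prop:nec} and Theorem~\ref{thm:A} in Section~\ref{sec:borel}.

\section{Preliminaries}

We write $\lambda$ for Lebesgue measure on any torus. The $C^r$ norms are taken in fixed atlases and are normalized to dominate Lipschitz constants. Two probability measures at distance $<\eta$ can be coupled so as to agree with probability $>1-\eta$, and couplings with a common marginal can be glued. We use these facts freely, together with the following classical results.

\begin{itemize}
\item (Moser \cite{Mo}) A smooth positive probability measure on a torus is the image of $\lambda$ under a diffeomorphism isotopic to the identity.
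\item (Stein \cite[Chapter VI]{St}) For a compact Lipschitz domain in $\R^n$ there is a linear operator that extends smooth functions to $\R^n$ and is bounded in every $C^r$ norm.
\item (Birkhoff) A doubly stochastic matrix is an average of permutation matrices.
\item (Bene\v s \cite{Be}) A permutation of a product of $n$ finite sets is a composition of $2n-1$ permutations which change only the coordinate $1,2,\dots,n,\dots,2,1$, respectively.
\end{itemize}

\begin{lem}\label{lem:growth}
If $\|g^{\pm1}\|_{C^r}\le B_0$ and $\|Dg^n\|\le B_0e^{\eps|n|}$ for all $n\in\Z$, then $\|g^n\|_{C^r}\le Be^{C_r\eps|n|}$. Here $C_r$ depends only on $r$, and $B$ only on $V,B_0,\eps,r$.
\end{lem}

\begin{proof}
In charts along an orbit, $D^kg^{n+1}=Dg\cdot D^kg^n+\mathcal P_n$. Here $\mathcal P_n$ is a polynomial of degree at most $k$, with bounded coefficients, in the derivatives of $g^n$ of order less than $k$. For $k\ge2$ this gives $D^kg^n=\sum_{i<n}Dg^{n-i-1}\cdot\mathcal P_i$. Use induction on $k$, and treat $g^{-1}$ in the same way.
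\end{proof}

\section{Words and small vector fields}\label{sec:words}

\subsection{Letters and words}

Identify $\T$ with $\R\cup\{\infty\}$ by $x=-\cot\pi y$. The vector fields $e_+=\partial_x$, $e_-=-x^2\partial_x$ and $e_0=x\partial_x$ are smooth on the circle. Their time $t$ maps add $t$ to $x$, add $t$ to $1/x$, and multiply $x$ by $e^t$.

Consider a torus in which some coordinates are declared \emph{projective}. A \emph{fast letter} adds a function $\psi$ to $x$ or to $1/x$, where $x$ is a projective coordinate and the \emph{coefficient} $\psi$ is a smooth function of the other coordinates. It may also depend on a parameter $s\in\T$, and then its norms include derivatives in $s$. A \emph{slow letter} is the time-one map of a smooth time-dependent vector field, its \emph{generator}. A \emph{word} is a finite composition of letters. Its \emph{shape} records which letters are fast, and for those the coordinate and the choice between $x$ and $1/x$.

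If $t>0$ is a smooth function of the other coordinates, then $x\mapsto t^2x$ is a word of four fast letters, since
\begin{equation}\label{eq:diag}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}=
\begin{pmatrix}1&t-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&t^{-1}-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-t&1\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:amp}
Given a shape and an open interval $I$, there is a smooth family of vector fields $U_a$, supported in $a\in I$ and involving only projective coordinates, with the following properties for every $\alpha>0$.
\begin{enumerate}
\item The flow of $\alpha U_a$ over the time interval $I$ is the identity.
\item Every word of the given shape is the flow over $I$ of $\alpha U_a+\Upsilon_a$, where $\Upsilon_a$ is a sum of one term for each letter. The term of a fast letter is $\chi(a)e^{-\alpha}\psi e_\pm$. The term of a slow letter is $\chi(a)$ times its generator at time $\int^a\chi$. The bump functions $\chi$ depend only on the shape and on $I$, and the letters are performed one after another.
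\end{enumerate}
\end{lem}

\begin{proof}
Use nonnegative bump functions of integral one with consecutive disjoint supports in $I$: one for each slow letter and three, $\chi_1,\chi,\chi_2$, for each fast letter. A fast letter contributes $\pm(\chi_2-\chi_1)e_0$ to $U$. With the upper sign, $x$ is multiplied by $e^{-\alpha}$, then increased by $e^{-\alpha}\psi$, then multiplied by $e^\alpha$, while the other coordinates stay fixed. With the lower sign the same happens to $1/x$.
\end{proof}

\subsection{Permutations of cubes}

Fix $d$. From now on
\[
Y=\T^{8d+6},\qquad Z=Y\times\T^2,\qquad M=\T\times Z,
\]
with points $z=(y,b,c)\in Z$ and $(a,z)\in M$. The projective coordinates of $Z$ are those of $Y$. Given $q\in\N$ and $0<\eta<\frac12$, divide $Z$ into cubes and $\T$ into intervals of side $1/q$. The \emph{core} of a cube or interval is the closed concentric one of side $(1-\eta)/q$.

\begin{lem}\label{lem:perm}
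Let $\Pi_0,\dots,\Pi_{q-1}$ be permutations of the cubes. There is a word $\widetilde\Pi_s$ which translates the core of each cube $Q$ onto the core of $\Pi_iQ$ whenever $s$ lies in the core of the $i$-th interval. Its shape and its slow letters depend only on $d$, and the generators of the slow letters do not depend on $b$. Its coefficients have $C^r$ norm at most $(q/\eta)^{C(r)}$, where $C(r)\ge1$ depends only on $r$ and $d$.
\end{lem}

\begin{proof}
By Bene\v s' theorem we may assume that all $\Pi_i$ change only one coordinate $x\in\T$. The \emph{index} of a coordinate is the number of the interval containing it. Choose three other projective coordinates $u,v,w$ and regard them as real numbers. On the cores they are bounded by $R=q/\eta$. Perform the following operations.
\begin{enumerate}
\item Add $3Rk$ to $v$, where $0\le k<q^2$ encodes the indices of $u$ and $w$.
\item Add $3R$ times the index of $x$ to $u$.
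\item Add $3R$ to $w$. Now $|1/w|\le1$.
\end{enumerate}
All original indices can now be read from the coordinates other than $x$ and $w$. Hence the required displacement $\psi\in[0,1)$ of $x$ is a function of these coordinates and of $s$. Fix a smooth function $f$ on $\R\cup\{\infty\}$ with $f(w)=1/w$ for $|1/w|\le2$.
\begin{enumerate}[resume]
\item Subtract $f(w)$ from $x$ modulo one, add $\psi$ to $1/w$, add $f(w)$ to $x$ modulo one, and subtract $\psi$ from $1/w$. The first and third maps are slow letters. The net effect is to add $\psi$ to $x$.
\item Undo (3), (2) and (1), in this order. To undo (2), recover the old index of $x$ from its new index and the other indices, all of which can be read without using $u$.
\end{enumerate}
Each coefficient has been prescribed to be constant on each of finitely many compact sets. These sets are $R^{-C}$-separated in the torus and the values are at most $R^C$, for an absolute constant $C$. Convolution gives smooth coefficients with the stated bounds.
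\end{proof}

\subsection{Slowing down a diffeomorphism}

We next imitate the map $g$ of Definition~\ref{def:shadow} by the flow of a small vector field. For later use we attach a counter and put
\[
G(v,\theta)=(gv,\theta+1/H),\qquad (v,\theta)\in V\times\T .
\]

\begin{prop}\label{prop:slow}
For $r\in\N$ and $\eta,\sigma\in(0,1)$ there are $r^*\in\N$ and $\eps^*>0$ such that the following holds. Given $V,m,B$ with $\dim V\le d$, there are a smooth positive probability measure $\hat m$ on $Y$, a compact set $Y^0\subset Y$ with null boundary and $\hat m(Y^0)>1-\eta$, and a constant $\hat B$, with this property. If $H,L\ge\hat B$ and $g$ satisfies \textup{(S1)} and \textup{(S2)} with $r^*,\eps^*$, then there are a smooth vector field $W$ on $Y$ with $\|W\|_{C^r}\le\sigma$ and flow $\varphi_t$, and a $\hat B$-Lipschitz map $p:Y^0\to V\times\T$, such that
\begin{enumerate}
\item $p(\varphi_ny)=G^np(y)$ whenever $n\in\Z$ and $y,\varphi_ny\in Y^0$;
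\item $\|p_*(\hat m|_{Y^0})-m\times\lambda\|<\eta$, and $\|(\varphi_t)_*\hat m-\hat m\|<\eta$ for $|t|\le L-\hat B$.
\end{enumerate}
\end{prop}

We write $\bar p:Y^0\to V$ for the first component of $p$.

\begin{proof}
Put $r^*=r+4$. Let $n_0$ be a large integer, $f=g^{n_0}$ and $\Delta=e^{\eps^*n_0}$. In this proof $C$ denotes constants that depend only on $d$ and $r$. Factors depending on $V$ and $B$ are absorbed in powers of $\Delta$, since $n_0$ is chosen last.

\emph{Thickening.} Let $k=2d+1$ and embed $V$ in $\R^k\times\{0\}\subset\R^{2k}$. The normal space at $v$ is $\nu_v\oplus\R^k$, where $\nu_v$ is the normal space in $\R^k$. Using $Df^{-1}$ and exchanging summands we get isomorphisms
\[
\nu_v\oplus\R^k=\nu_v\oplus(T_{fv}V\oplus\nu_{fv})\longrightarrow\nu_{fv}\oplus(T_vV\oplus\nu_v)=\nu_{fv}\oplus\R^k .
\]
Let $I_v$ be the isometric factor in the polar decomposition of this map. On a fixed normal disk bundle $\mathcal U\subset\R^{2k}$ of $V$, define $\hat f(v+w)=f(v)+I_vw$. This is a diffeomorphism of the Lipschitz domain $\mathcal U$. Extend $\hat f$ and $\hat f^{-1}$ to compactly supported smooth maps $f_+,f_-:\R^{2k}\to\R^{2k}$ with $C^{r+3}$ norms at most $\Delta^C$.

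\emph{A word for $\hat f$.} For $x\in\mathcal U$ let $\Sigma(\hat fx)$ be the upper triangular matrix with positive diagonal for which $O(x)=\Sigma(\hat fx)D\hat f(x)^{-1}$ is orthogonal. Extend $\Sigma$ smoothly. Its $C^{r+2}$ norm is at most $\Delta^C$, and its diagonal entries are at least $\Delta^{-C}$ on a $\Delta^{-C}$-neighborhood of $\mathcal U$, with possibly different constants $C$. Let $\mathbb B$ be the closed unit ball of $\R^{2k}$. For $(x,x')\in\mathcal U\times\mathbb B$ perform the successive substitutions
\[
x'\mapsto x'/R+f_+(x),\qquad x\mapsto R\,(x-f_-(x')),\qquad x\mapsto\Sigma(x')x,\qquad (x,x')\mapsto(x',-x).
\]
In terms of the initial point, the second substitution produces
\[
-\int_0^1Df_-(\hat fx+tx'/R)\,x'\,dt .
\]
Hence the composition is within $\Delta^C/R$, in the $C^{r+1}$ norm, of the diffeomorphism
\[
f^*(x,x')=(\hat fx,O(x)x')
\]
of $\mathcal U\times\mathbb B$. Take for $R$ a sufficiently large power of $\Delta$, depending only on $d$ and $r$. Then the composition equals $(\id+u)\circ f^*$, where $u$ extends to a map supported in a fixed ball with $\|u\|_{C^{r+1}}\le1/\Delta$. So $(\id+u)^{-1}$ is a slow letter on $(\R\cup\{\infty\})^{4k}$ with a $C^r$-bounded generator.

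By \eqref{eq:diag}, the four substitutions are words of fixed shape in fast letters; the last one is a product of shears. Their coefficients matter only on sets bounded by $\Delta^C$. We can therefore cut them off to smooth functions on the torus with $C^r$ norms at most $\Delta^C$. Altogether we have a word of fixed shape that equals $f^*$ on $\mathcal U\times\mathbb B$.

\emph{The vector field.} Write $Y=(\R\cup\{\infty\})^{4k}\times\T^2$, with last coordinates $\tau,\theta$. Let $\eta_1=\eta/10$. Apply Lemma~\ref{lem:amp} with $I=(1-\eta_1,1)$ and $\alpha=\kappa n_0$, and put
\[
W=n_0^{-1}\partial_\tau+H^{-1}\partial_\theta+\kappa U_\tau+n_0^{-1}\Upsilon_\tau .
\]
First choose $\kappa$ with $\kappa\|U\|_{C^r}<\sigma/2$. Then choose $\eps^*<\eta_1$ so that $\Delta^C\le e^{\kappa n_0/2}$. These choices do not depend on $V,m,B$. For large $n_0$ and $H$ we have $\|W\|_{C^r}\le\sigma$.

Let $Y^0$ be the set where $(x,x')\in\mathcal U\times\mathbb B$, $0\le\tau\le1-\eta_1$ and $\dist(n_0\tau,\Z)\ge\eta_1$. On it define $p=(g^{\lfloor n_0\tau\rfloor}v,\theta)$, where $v\in V$ is the base point of $x$. This map has a Lipschitz constant independent of $g$. One revolution of $\tau$ takes time $n_0$ and applies $f^*$, which gives (1).

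Let $m^0$ be the product of $m$ with the normalized Lebesgue measures of the normal disks, of $\mathbb B$ and of $\T^2$. Then $m^0(Y^0)\ge1-3\eta_1$. The map $f^*$ is isometric on the fibers over $V$. So (S2) shows that $m^0$ satisfies (2) with $4\eta_1$ in place of $\eta$, if $\hat B\ge n_0$. Take for $\hat m$ a smooth positive probability measure within $\eta_1$ of $m^0$.
\end{proof}

\section{The AbC construction}\label{sec:step}

In this section and the next, $T$ is ergodic and $d$-shadowable.

\subsection{Periodic approximations}

A \emph{level of order $j\ge2$} consists of the following data.
\begin{enumerate}[label=(L\arabic*)]
\item Numbers $\eta,\kappa,\sigma,\eps\in(0,\frac14]$ with $1/\eta\in\N$ and $\eps\le\min(\eta,\eps^*)$. Here $r^*,\eps^*$ are given by Proposition~\ref{prop:slow} for $j+1,\eta,\sigma$.
\item A finite partition $P$; objects $V,m,B$ given by Definition~\ref{def:shadow} for $P,r^*,\eps$; and the corresponding $\hat m,Y^0,\hat B$.
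\item An integer $H\ge\hat B$ with $\xi$ and $\Omega^0$ as in Definition~\ref{def:shadow}, and an integer $N_-\ge1$.
\item A multiple $N$ of $N_-$; an integer $L\ge N+\hat B$; a map $g$ and a coupling for this $L$; and the corresponding $W,\varphi_t,p$.
\end{enumerate}

Let $I=(1-\frac23\eta,1-\frac13\eta)$. Let $U_a$ be given by Lemma~\ref{lem:amp} for $I$ and for the shape of the word \eqref{eq:word} below, which depends only on $d$. Fix a smooth $1$-periodic function $\zeta$, depending only on $\eta$, with $\zeta=1$ on $[0,1-\eta]$ and $\int_0^a\zeta=0$ for $a\in I\cup\{1\}$. Put
\[
X_a=\zeta(a)W+\kappa U_a\qquad(a\in\T),
\]
and let $E\in\mathrm{Diff}^\infty(M)$ be the time-one map of
\begin{equation}\label{eq:field}
N^{-1}\partial_a+N_-^{-1}\partial_b+X_a .
\end{equation}

Let $(\Theta_a)_{a\in\R}$ be the isotopy of $Z$ generated by $NX_a+(N/N_-)\partial_b$, with $\Theta_0=\id$. It is $1$-periodic by the choice of $\zeta$ and Lemma~\ref{lem:amp}(1). So $J(a,z)=(a,\Theta_az)$ conjugates the translation $a\mapsto a+1/N$ to $E$. If $\Phi_t$ denotes the flow of $W+N_-^{-1}\partial_b$ on $Z$, then
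\[
\Theta_a=\Phi_{Na}\qquad\text{for }0\le a\le1-\eta .
\]
Put $\rho=\hat m\times\lambda$ on $Z$ and $\nu=J_*(\lambda\times\rho)$ on $M$. The measure $\nu$ is smooth, positive and $E$-invariant, and $\|\nu-\lambda\times\rho\|\le2\eta$.

\subsection{Two consecutive levels}

Consider a level of order $j$ and a level of order $j+1$, whose data carry primes. Put $A=4\dim Z+2$. With $C(j)$ from Lemma~\ref{lem:perm}, we require:
\begin{enumerate}[label=(R\arabic*)]
\item $\eta'=\eta^4$, \ $2(A+5)C(j)\,\sigma\le\kappa$, \ and \ $\eps'\le\sigma\eta^2/(20d)$.
\item $\xi$ is constant on the atoms of $P'$.
\item $N'_-=N$ is the largest multiple of $N_-$ not exceeding $\eta^2H'$. Moreover $N\le\eta'N'$, $L\ge H'+\hat B$ and $L'\ge H'+\hat B'$.
\item $\|X\|_{C^{j+1}}\le1$ and $\|X'\|_{C^{j+2}}\le1$.
\end{enumerate}
Fix $\vartheta>0$ so small that $\hat B\vartheta\le e^{-H}$ and that the points whose closed $\vartheta$-ball lies in $Y^0$ have $\hat m$-measure $>1-\eta$.

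The constants in $O(\eta)$ depend only on $d$. The terms ``const'', ``$o(1)$'' and ``$H'$ large'' refer to $H'\to\infty$ with $\vartheta$, the unprimed data (L1)--(L3) and the primed data (L1)--(L2) fixed. They are uniform in all other data, in particular in $g$, $g'$ and $N'$.

Put $\Delta=e^{\sigma N}$, so that $H'\le\mathrm{const}\cdot\log\Delta$. The maps $\Phi_t$ with $|t|\le N$ are $\Delta$-Lipschitz. For large $H'$, (R1) and (S1) show that the Lipschitz constants and the Jacobians of $g'^{\,n}$, $|n|\le H'$, are at most $\Delta$, and that
\begin{equation}\label{eq:scales}
e^{\eps'H'}\le\Delta,\qquad 4e^{-H'}\le\Delta^{-A-3},\qquad \Delta^{-1}\le 1/(2B').
\end{equation}
By (S0) and (R2) there is a finite-valued measurable map $\pi':V'\to V$ such that
\begin{equation}\label{eq:decode}
\pi'(v)=\xi(x)\quad\text{whenever }x\in\Omega'^0\text{ and }\dist(v,\xi'x)\le1/(2B').
\end{equation}

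\subsection{A coding lemma}

The next lemma turns orbits of $G'$ into long orbit segments of $\Phi$ that describe the same orbit of $T$. The segments must be equidistributed at an exponentially small scale. This is what will keep the limit measure absolutely continuous.

\begin{lem}\label{lem:code}
For large $H'$ there are a finite-valued measurable map $\Gamma:V'\times\T\to Z$ and a set $\mathcal G\subset V'\times\T$ of $(m'\times\lambda)$-measure $1-O(\eta)$ with the following properties.
\begin{enumerate}
\item If $u\in\mathcal G$, then $\Gamma$ is constant on the closed ball of radius $\Delta^{-A-3}$ around $u$, and $\Gamma(G'^{\,n}u)=\Phi_n\Gamma(u)$ for $0\le n\le N$.
\item If $u=(v,\theta)\in\mathcal G$ and $(y,b,c)$ is within $\vartheta$ of $\Gamma(u)$, then $y\in Y^0$ and $\dist(\bar p(y),\pi'(v))\le2e^{-H}$.
\item There is a coupling $(u,z)$ of $m'\times\lambda$ and $\rho$ under which $\dist(\Gamma(u),z)\le\Delta^{-2}$ with probability $1-O(\eta)$.
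\item If $v\in V'^*$, then $\Gamma(v,\theta)$ does not depend on $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Glue the couplings of the two levels and use Proposition~\ref{prop:slow}. This gives a random triple $(v,x,z)$ with marginals $m',\mu,\rho$, where $z=(y,b,c)$, such that for each $0\le k\le H'$ the following hold with probability $1-O(\eta)$:
\begin{equation}\label{eq:triple}
\begin{gathered}
T^kx\in\Omega'^0,\qquad \dist(g'^{\,k}v,\xi'T^kx)<e^{-H'},\\
\overline B(\varphi_ky,\vartheta)\subset Y^0,\qquad \dist(\bar p\,\varphi_ky,\xi T^kx)<e^{-H}.
\end{gathered}
\end{equation}

Using grids in charts, divide $V'$ into \emph{cells} of diameter at most $\Delta^{-A}$, so that the points within distance $t$ of another cell have measure at most $\mathrm{const}\cdot t\Delta^A$. Call a cell $D$ \emph{free} if $g'^{\,q}D\cap D=\emptyset$ for $1\le q<H'$. Divide $V'\times\T$ into the following \emph{atoms}: the sets $D\times\T$ for free cells, and the sets $D\times[\frac i{H'},\frac{i+1}{H'})$ for the other cells. Any $H'$ consecutive points of a $G'$-orbit lie in distinct atoms.

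Mark each atom with probability $\eta/N$. Give each atom a random \emph{seed} in $Z$, distributed as $z$ conditioned on $v$ lying in the underlying cell. All these choices are independent. Let $k(u)$ be the least $k\in[0,H')$ for which the atom of $G'^{-k}u$ is marked, and put
\[
\Gamma(u)=\Phi_{k(u)}\bigl(\text{seed of the atom of }G'^{-k(u)}u\bigr).
\]
If there is no such $k$, let $\Gamma(u)$ be a point of $Z$ fixed in advance. The law of $k(u)$ is a truncated geometric law that does not depend on $u$. Since $H'\ge N/\eta^2$, we have $k(u)<H'-N$ with probability $1-O(\eta)$.

\emph{Property (4).} Suppose that the cell of $g'^{-k}v$ is not free for some $0\le k<H'$. Then $\dist(g'^{\,q}v,v)\le2\Delta^{2-A}<e^{-\eps'H'}$ for some $1\le q<H'$, so $v\notin V'^*$. Thus (4) always holds.

\emph{Property (1).} Outside a set of $u$ of measure $\mathrm{const}\cdot H'/\Delta=o(1)$, each $G'^{-k}$ with $0\le k<H'$ maps the ball in (1) into a single atom. Then $\Gamma$ is constant on the ball. The second assertion holds if $k(u)<H'-N$ and none of the atoms of $G'u,\dots,G'^{\,N}u$ is marked. This has probability $1-O(\eta)$.

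\emph{Property (2).} Let $u$ be random as well, and condition on $k(u)=k$. By (S2), up to an error $\eps'$, the $V'$-component of $G'^{-k}u$ and its seed are distributed as $(\tilde v,z)$, where $\tilde v$ is obtained by resampling $v$ within its cell. We have $\dist(g'^{\,k}\tilde v,g'^{\,k}v)\le\Delta^{1-A}$. So on the event \eqref{eq:triple}, formula \eqref{eq:decode} gives $\pi'(g'^{\,k}\tilde v)=\xi(T^kx)$. As $\hat B\vartheta\le e^{-H}$, the conclusion of (2) holds with probability $1-O(\eta)$.

\emph{Property (3).} Divide $Z$ into $\mathrm{const}\cdot\Delta^{2\dim Z}$ sets $C$ of diameter at most $\Delta^{-2}$, and put $w_C=(m'\times\lambda)(\Gamma^{-1}C)$. We have $\|(\Phi_k)_*\rho-\rho\|<\eta$ for $k\le H'$. So the same conditioning gives $\sum_C|\mathbb Ew_C-\rho(C)|=O(\eta)$. The values $\Gamma(u)$ and $\Gamma(\tilde u)$ are independent unless the backward orbits of length $H'$ of $u$ and $\tilde u$ visit a common cell. Hence $\operatorname{Var}w_C\le\mathrm{const}\cdot H'^2\Delta^{1-A}$. By the choice of $A$,
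\[
\mathbb E\sum_C|w_C-\mathbb Ew_C|\le\mathrm{const}\cdot H'\Delta^{-1/2}=o(1).
\]

By Markov's inequality there is a choice of marks and seeds for which (1) and (2) fail only on a set of measure $O(\eta)$ and $\sum_C|w_C-\rho(C)|=O(\eta)$. The last estimate gives (3).
\end{proof}

\subsection{The inductive step}

Let $\omega$ be a smooth positive probability measure on $M$. In the application it is Lebesgue measure written in the coordinates of the current level. In the next proposition, how large $H'$ must be also depends on a bound for the Lipschitz constant of $\log(d\omega/d\lambda)$.

\begin{prop}\label{prop:step}
For large $H'$ there is $h\in\mathrm{Diff}^\infty(M)$ with the following properties.
\begin{enumerate}
\item $d_{C^j}(hE'h^{-1},E)\le C(\eta,j)\|X'\|_{C^j}+o(1)$. The $C^{j+2}$ norms of $h^{\pm1}$ have a bound depending only on the unprimed level and on $\hat m'$.
\item Write $h(a',y',b',c')=(a,z)$. Then $a=b'$. On a set $\mathcal H$ of $\nu'$-measure $1-O(\eta)$ we have
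\[
y'\in Y'^0,\qquad p'(y')\in\mathcal G,\qquad \dist\bigl(z,\Gamma(p'(y'))\bigr)\le\vartheta .
\]
\item We have $|dh_*\nu'/d\nu-1|\le\eta$ on $\{0\le a\le1-\eta\}$, except on a set of measure $O(\eta)$ for both $\nu$ and $\omega$.
\item $\omega\bigl(h\{1-\eta'<a'<1\}\bigr)\le3\eta'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Changing the clock.} For a parameter $c_0\in\T$, to be chosen last, let
\[
\iota(a',y',b',c')=(a,y,b,c)=(b',\,y',\,c',\,a'+c_0).
\]
Let $\Psi_t$ be the flow of $N'^{-1}\partial_c+X'_{c-c_0}$ on $Z$. Then
\[
\iota E'\iota^{-1}(a,z)=(a+1/N,\Psi_1z).
\]
We have $\iota_*\nu'=\lambda\times\nu_Z$, where $\nu_Z$ is $\Psi$-invariant. Its density with respect to $\rho'$ has the form $\delta(y,c-c_0)$, where $\delta$ does not depend on $c_0$ and $\int|\delta-1|\,d\rho'\le4\eta'$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(y)=\lambda\{t:|\delta(y,t)-1|>\eta\}\qquad\text{satisfies}\qquad\int\gamma\,d\hat m'\le\eta^2 .
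\end{equation}
By Moser's theorem there are slow letters $\Lambda,\Lambda'$ on $Z$, acting only on $Y$, with $\Lambda_*\lambda=\rho$ and $\Lambda'_*\lambda=\rho'$.

\emph{Step 2: The permutations.} Use cubes of side $1/q$, where $q=\eta^{-1}\lceil\Delta^{A+4}\rceil$. Fix $0\le i<q$ and let $s_i=i/q$. Call a pair of cubes $(Q,\tilde Q)$ \emph{matched} if there are $z=(y,b,c)\in\Lambda'Q$ and $\tilde z\in\Lambda\tilde Q$ such that
\[
B(\varphi'_{s_i}y,\Delta^{-1})\subset Y'^0,\qquad u=p'(\varphi'_{s_i}y)\in\mathcal G,\qquad \dist(\tilde z,\Phi_{-s_i}\Gamma(u))\le3\Delta^{-2}.
\]
By Lemma~\ref{lem:code}(3) and Proposition~\ref{prop:slow}(2), some coupling $(z,\tilde z)$ of $\rho'$ and $\rho$ satisfies these conditions with probability $1-O(\eta)$. It induces a doubly stochastic matrix on the cubes. By Birkhoff's theorem there is a permutation $\Pi_i$ such that $(Q,\Pi_iQ)$ is matched for a proportion $1-O(\eta)$ of the cubes.

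We adjust $\Pi_i$ to take $\omega$ into account. Let $\tilde\omega$ be the pull-back of $\omega$ under $(a,z)\mapsto J(a,\Lambda z)$, restricted to $0\le a\le1-\eta$. The \emph{weight} of a cube $\tilde Q$ is
\[
\tilde\omega\{(a,z):Na\bmod1\in[s_i,s_{i+1}),\ z\in\tilde Q\}.
\]
Call $\tilde Q$ \emph{heavy} if its weight exceeds $1/\eta$ times the mean weight. Let $\gamma_Q$ be the $\rho'$-average of $\gamma$ over $\Lambda'Q$. At most a proportion $\eta$ of the cubes are heavy, and by \eqref{eq:gamma} at most a proportion $\eta$ have $\gamma_Q>\eta$. After changing $\Pi_i$ on at most a proportion $2\eta$ of the cubes, we have
\begin{equation}\label{eq:heavy}
\gamma_Q\le\eta\quad\text{whenever }\Pi_iQ\text{ is heavy.}
\end{equation}

None of these choices depends on $c_0$. Take $\widetilde\Pi_s$ from Lemma~\ref{lem:perm} and put $\Xi_s=\Lambda\widetilde\Pi_s\Lambda'^{-1}$. Suppose that $(Q,\Pi_iQ)$ is matched, that $s$ is in the core of $[s_i,s_{i+1}]$, and that $z=(y,b,c)$ is in the $\Lambda'$-image of the core of $Q$. Since $q\ge\Delta^{A+4}$, Lemma~\ref{lem:code}(1) gives
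\begin{equation}\label{eq:match}
\varphi'_sy\in Y'^0\qquad\text{and}\qquad\dist\bigl(\Xi_sz,\ \Phi_{-s}\Gamma(p'\varphi'_sy)\bigr)\le4\Delta^{-2}.
\end{equation}

\emph{Step 3: The conjugacy.} Regard $\Psi_N$ as one slow letter. Apply Lemma~\ref{lem:amp} with $\alpha=\kappa N$ to the word
\begin{equation}\label{eq:word}
\Xi_s\circ\Psi_N\circ\Xi_s^{-1}.
\end{equation}
This gives vector fields $\Upsilon^s_a$, which we extend periodically in $a$. Let $\mathsf r_a$ be the translation of $b$ by $aN/N_-$. Let $\Theta^s_a$ be the isotopy generated by
\[
NX_a+(N/N_-)\partial_b+(\mathsf r_a)_*\Upsilon^s_a,\qquad\Theta^s_0=\id .
\]
Then $\mathsf r_a^{-1}\Theta^s_a$ is generated by $NX_a+\Upsilon^s_a$. Hence $\Theta^s_a=\Theta_a$ for $0\le a\le1-\eta$, and $\Theta^s_{a+1}=\Theta^s_a\,\Xi_s\Psi_N\Xi_s^{-1}$ for all $a$. It follows that
\[
h_0(a,z)=\bigl(a,\ \Theta^s_a\,\Xi_s\,\Psi_{-Na}z\bigr),\qquad s=Na\bmod1,
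\]
is a well-defined diffeomorphism of $M$. Put $h=h_0\circ\iota$. Since $s$ does not change when $1/N$ is added to $a$,
\[
hE'h^{-1}(a,z)=\bigl(a+1/N,\ \Theta^s_{a+1/N}(\Theta^s_a)^{-1}z\bigr).
\]
This is the time-one map of the sum of \eqref{eq:field} and the time-dependent field $N^{-1}(\mathsf r_a)_*\Upsilon_a^{Na-t}$.

We estimate the $C^j$ norm of the added field. By (R1) the coefficients of the fast letters have $C^j$ norm at most $\Delta^{(A+5)C(j)}\le e^{\kappa N/2}$. So these letters contribute at most $\mathrm{const}\cdot N^je^{-\kappa N/2}$. The generators of the slow letters depend neither on $b$ nor on $s$. The letter $\Psi_N$ contributes at most $C(\eta,j)(\|X'\|_{C^j}+1/N')$, and the others contribute at most $\mathrm{const}/N$. With (R4) this proves the estimate in (1). The bound on $h^{\pm1}$ follows from (R4), because there are only finitely many possible families $(\Pi_i)$.

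\emph{Step 4: Proof of (2).} The identity $a=b'$ is clear. A point with law $\iota_*\nu'$ can be written as $((s+n)/N,\Psi_{s+n}z_0)$, where $s\in[0,1)$ and $n\in\{0,\dots,N-1\}$ are uniform, $z_0=(y,b,c)$ has law $\nu_Z$, and the three are independent. Recall that $\|\nu_Z-\rho'\|\le2\eta'$. With probability $1-O(\eta)$ all of the following hold:
\begin{itemize}
\item $s+n\le(1-\eta)N$, so that $z=\Phi_{s+n}\Xi_sz_0$;
\item $c-c_0\in[0,1-2\eta']$, so that $y'=\varphi'_{s+n}y$ by (R3);
\item \eqref{eq:match} holds for $s$ and $z_0$, and $u=p'(\varphi'_sy)\in\mathcal G$;
\item $y'\in Y'^0$ and $p'(y')\in\mathcal G$.
\end{itemize}
Then $z$ is within $4/\Delta\le\vartheta$ of $\Phi_n\Gamma(u)=\Gamma(G'^{\,n}u)=\Gamma(p'(y'))$.

\emph{Step 5: Proof of (3) and (4).} Parametrize $\{0\le a\le1-\eta\}$ by $(a,z)\mapsto J(a,\Lambda z)$. In these coordinates $\nu$ is Lebesgue measure and $\omega$ is $\tilde\omega$. If $s$ and $z$ lie in cores, the $\Psi$-invariance of $\nu_Z$ gives
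\[
\frac{dh_*\nu'}{d\nu}(a,z)=\delta(y,c-c_0),\qquad\text{where }(y,b,c)=\Lambda'\widetilde\Pi_s^{-1}z .
\]
The complement of the cores has Lebesgue measure $O(\eta)$. Together with \eqref{eq:gamma} this proves (3) for $\nu$.

The logarithm of the Jacobian of $\varphi_t$ is $\int_0^t(\operatorname{div}W)\circ\varphi_\tau\,d\tau$. Hence the logarithm of the density of $\tilde\omega$ has Lipschitz constant at most $\mathrm{const}\cdot N\Delta$. So this density varies by a factor of at most $2$ on each box $[\frac l{Nq},\frac{l+1}{Nq}]\times\tilde Q$, and the complement of the cores has $\tilde\omega$-measure $O(\eta)$.

Now average over $c_0$. The part of the cores where $|\delta-1|>\eta$ has mean $\tilde\omega$-measure at most $2\sum_{i,Q}\gamma_Q\cdot\operatorname{weight}(\Pi_iQ)$. In this sum the heavy cubes contribute at most $\eta$ by \eqref{eq:heavy}, and the others at most $\eta^2/\eta$ by \eqref{eq:gamma}.

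Finally, fix $0\le a<1$. The map $h_0(a,\cdot)$ is $\Psi_{t(a)}$ followed by a map that does not depend on $c_0$, and $t(a)$ does not depend on $c_0$ either. This is clear before the letter $\Psi_N$ is reached. From then on it follows because the initial factor $\Xi_s^{-1}$ of $\Theta^s_a$ cancels $\Xi_s$. The flow $\Psi$ moves $c$ at constant speed. So the $c$-coordinate of $h_0^{-1}$ does not depend on $c_0$, and the left side of (4) has mean $\eta'$. By Markov's inequality some $c_0$ satisfies both (3) and (4).
\end{proof}

\section{Proof of Theorem \ref{thm:real}}\label{sec:proof}

\subsection{The construction process}

Fix $j_0\ge2$. We construct levels of all orders $j\ge j_0$ and mark their data by the index $j$. Consecutive levels will satisfy (R1)--(R4). We write $\vartheta_j,\Gamma_j,\mathcal G_j,h_j,\mathcal H_j$ for the objects belonging to the levels $j$ and $j+1$, and put
\[
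K_{j_0}=\id,\qquad K_{j+1}=K_jh_j,\qquad F_j=K_jE_jK_j^{-1},\qquad\mu_j=(K_j)_*\nu_j .
\]
The map $h_j$ is obtained from Proposition~\ref{prop:step} with $\omega=(K_j^{-1})_*\lambda$. The partitions $P_j$ will increase to the full $\sigma$-algebra of $\Omega$, and we shall have
\begin{equation}\label{eq:conv}
d_{C^j}(E_j,\id)<2^{-j},\qquad d_{C^j}(K_l^{-1}F_{j+1}K_l,\ K_l^{-1}F_jK_l)<2^{-j}\quad(j_0\le l\le j).
\end{equation}

The order of the choices matters, because $g_j$ can be chosen only after $H_{j+1}$. Begin with data (L1)--(L3) of order $j_0$, with $\kappa$ small, $\sigma$ as in (R1), and $N_-$ large. Suppose that we have chosen the levels below $j$ completely, the data (L1)--(L3) of level $j$, and the maps $h_i$ with $i\le j-2$. The map $h_{j-1}$ is not yet known, but Proposition~\ref{prop:step}(1) bounds it in advance. So we know a bound $\mathsf K_j$ for the $C^{j+1}$ norms of $(K_l^{-1}K_j)^{\pm1}$, $j_0\le l\le j$. Now proceed as follows.
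\begin{enumerate}
\item Choose $\vartheta_j\le2^{-j}/\mathsf K_j$, smaller than its predecessor and as required in Section~\ref{sec:step}.
\item Put $\eta_{j+1}=\eta_j^4$. Choose $\kappa_{j+1}$ and then $\sigma_{j+1}$, the latter as in (R1) for order $j+1$. Take them so small that the resulting bound for $\|X_{j+1}\|_{C^{j+2}}$ suffices for (R4) and, by Proposition~\ref{prop:step}(1), for \eqref{eq:conv}. This depends only on $j$, $\eta_j$ and $\mathsf K_j$.
\item Choose $\eps_{j+1}$ as in (L1) and (R1), and $P_{j+1}$ as in (R2). Choose the remaining data (L2) of level $j+1$.
\item Choose $H_{j+1}$, with $\xi_{j+1}$, large enough for Section~\ref{sec:step} and for \eqref{eq:conv}. It determines $N_j$ by (R3). We also require $H_{j+1}\ge H_j$ and $N_{j-1}\le\eta_jN_j$, where $N_{j_0-1}$ is the initial $N_-$.
\item Put $L_j=H_{j+1}+\hat B_j$ and complete level $j$. If $j>j_0$, choose $h_{j-1}$.
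\end{enumerate}
Step (4) is possible because the estimates of Section~\ref{sec:step} are uniform in the data not yet chosen, and $\mathsf K_j$ controls $\omega$.

\subsection{The limit diffeomorphism and its measure}

By \eqref{eq:conv} the maps $F_j$ converge in $C^\infty$ to a map $F$, and
\[
d_{C^l}(K_l^{-1}FK_l,\id)<3\cdot2^{-l}\qquad\text{for all }l\ge j_0 .
\]
The case $l=j_0$ shows that $F$ is a diffeomorphism, and that it lies in a prescribed neighborhood of the identity if $j_0$ is large. The exponential growth rates of $\|DF^{\pm n}\|$ are invariant under smooth conjugacy. Letting $l\to\infty$, we see that $F$ is subexponential. Each $F_j$ is conjugate to a periodic translation.

By parts (3) and (4) of Proposition~\ref{prop:step}, we have $|d\mu_{j+1}/d\mu_j-1|\le\eta_j$ outside a set of measure $O(\eta_j)$ for both $\mu_j$ and $\lambda$. The bound for $\mu_j$ gives $\|\mu_{j+1}-\mu_j\|=O(\eta_j)$. So the $\mu_j$ converge in total variation to an absolutely continuous $F$-invariant probability measure $\mu_\infty$. The bound for $\lambda$ and the Borel--Cantelli lemma show that $d\mu_j/d\lambda$ converges almost everywhere to a positive limit. Hence $\mu_\infty$ is equivalent to $\lambda$.

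\subsection{A joining}

For $w\in M$ write $K_j^{-1}w=(a_j,z_j)$ with $z_j=(y_j,b_j,c_j)$. Put $M_j=K_{j+1}\mathcal H_j$, so that $\mu_\infty(M_j)=1-O(\eta_j)$. Define
\[
\mathcal E_j=\{(x,w)\in\Omega\times M:\ y_j\in Y^0_j,\ \dist(\bar p_j(y_j),\xi_jx)\le2e^{-H_j}\}.
\]
By \eqref{eq:decode}, Lemma~\ref{lem:code}(2) and Proposition~\ref{prop:step}(2),
\begin{equation}\label{eq:down}
\mathcal E_{j+1}\cap(\Omega^0_{j+1}\times M_j)\subset\mathcal E_j .
\end{equation}
We may assume that $\Omega$ is a Cantor set, that $T$ is a homeomorphism, and that all $\xi_j$ are continuous. Then the sets $\mathcal E_j$ are closed.

Couple $x\sim\mu$ and $y\sim\hat m_j$ so that $(x,\bar p_j(y))$ agrees with the coupling of (S4) with probability $1-O(\eta_j)$. Independently choose $a\in[0,1/N_j)$, $b,c\in\T$ and $n\in\{0,\dots,N_j-1\}$ uniformly. Let $\mathbb P_j$ be the law of
\[
\bigl(T^nx,\ K_jE_j^n(a,y,b,c)\bigr).
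\]
It is invariant under $T\times F_j$ up to an error $1/N_j$, and its first marginal is $\mu$. For $n+1\le(1-\eta_j)N_j$, the $Y$-component of $E_j^n(a,y,b,c)$ is the image of $y$ under the time $n$ map of $W_j$. By Proposition~\ref{prop:slow} and (S4), the second marginal of $\mathbb P_j$ is within $O(\eta_j)$ of $\mu_\infty$, and $\mathbb P_j(\mathcal E_j)=1-O(\eta_j)$. Now \eqref{eq:down} gives $\mathbb P_j(\mathcal E_i)=1-O(\eta_i)$ for all $i\le j$.

Let $\mathbb P$ be a weak limit point of the $\mathbb P_j$. It is a joining of $(T,\mu)$ and $(F,\mu_\infty)$, and $\mathbb P(\mathcal E_i)=1-O(\eta_i)$ for all $i$. Hence $\mathbb P$-almost surely
\begin{equation}\label{eq:eventually}
(x,w)\in\mathcal E_j,\quad x\in\Omega^0_j,\quad w\in M_j\qquad\text{for all large }j.
\end{equation}

\subsection{The joining is an isomorphism}

By \eqref{eq:eventually} and (S0), the point $w$ determines the atom of $P_j$ containing $x$ for all large $j$. So $x$ is almost surely a function of $w$.

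For the converse, let $\mathcal A$ be the set of $w$ such that $y_{j+1}\in Y^0_{j+1}$ and $\bar p_{j+1}(y_{j+1})\in V^*_{j+1}$ for infinitely many $j$. By (S3), $\mu_\infty(\mathcal A)\ge\beta$. Suppose that $(x,w)$ and $(x,\tilde w)$ both satisfy \eqref{eq:eventually} and that $w\in\mathcal A$. We show that $w=\tilde w$.

Take a large $j$ as in the definition of $\mathcal A$, and write $p_{j+1}(y_{j+1})=(v,\theta)$ and $p_{j+1}(\tilde y_{j+1})=(\tilde v,\tilde\theta)$. Both points lie in $\mathcal G_j$, and $\dist(v,\tilde v)\le4e^{-H_{j+1}}$. By \eqref{eq:scales} and parts (1) and (4) of Lemma~\ref{lem:code},
\[
\Gamma_j(\tilde v,\tilde\theta)=\Gamma_j(v,\tilde\theta)=\Gamma_j(v,\theta).
\]
Proposition~\ref{prop:step}(2) then gives $\dist(z_j,\tilde z_j)\le2\vartheta_j$. In particular, $p_j(y_j)$ and $p_j(\tilde y_j)$ are within $2e^{-H_j}$ of each other. They lie in $\mathcal G_{j-1}$, so $\Gamma_{j-1}$ takes the same value at both. Therefore $\dist(z_{j-1},\tilde z_{j-1})\le2\vartheta_{j-1}$. The remaining coordinates $a_{j-1}=b_j$ and $\tilde a_{j-1}=\tilde b_j$ differ by at most $2\vartheta_j$. Consequently
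\[
\dist(w,\tilde w)\le4\vartheta_{j-1}\mathsf K_{j-1}\le2^{3-j}.
\]
Since $j$ is arbitrarily large, $w=\tilde w$.

Disintegrate $\mathbb P=\int\delta_x\times\mathbb P_x\,d\mu(x)$. We have shown that $\mathbb P_x$ is a point mass for almost every $x$ with $\mathbb P_x(\mathcal A)>0$, hence for a set of $x$ of positive measure. The set of $x$ for which $\mathbb P_x$ is a point mass is $T$-invariant, so it has full measure by ergodicity. Thus $w$ is almost surely a function of $x$, and $\mathbb P$ is the graph of an isomorphism. This proves Theorem~\ref{thm:real}.\qed

\section{Proof of Proposition \ref{prop:nec} and Theorem \ref{thm:A}}\label{sec:borel}

\subsection{Very close returns}

The only part of Definition~\ref{def:shadow} that is not immediate for a true model is (S3). This is the one place where exceptional transformations have to be excluded.

\begin{lem}\label{lem:return}
Let $f$ be a subexponential $C^2$ diffeomorphism of $V$, let $\eps>0$, and put $\Delta=e^{\eps H}$. Outside a set whose volume tends to $0$ as $H\to\infty$, every $v\in V$ has the following property. If $1\le q\le H$ and $\dist(f^qv,v)\le1/\Delta$, then
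\[
\dist(f^{kq}v',v')\le\Delta^{-1/2}\qquad\text{whenever }\dist(v',v)\le\Delta^{-1/2}\text{ and }0\le k\le\Delta^{1/5}.
\]
\end{lem}

\begin{proof}
For large $H$, Lemma~\ref{lem:growth} gives $\|f^q\|_{C^2}\le\Delta^{0.01}$ for all $q\le H$. Embed $V$ in a Euclidean space, and cover it by balls $D$ of radius $\Delta^{-1/2}$ with bounded overlap. In a chart, the displacement $f^q-\id$ differs on the concentric ball $4D$ from an affine map by $O(\Delta^{-0.99})$.

Suppose that the linear part of this affine map has norm at least $\Delta^{-1/4}$. Then the points of $D$ with $\dist(f^qv,v)\le1/\Delta$ lie in a slab of width $O(\Delta^{-0.74})$. Discard these points for all $q$ and $D$. Their total volume is $O(H\Delta^{-0.24})$.

In the remaining case, if $D$ contains a point with $\dist(f^qv,v)\le1/\Delta$, then $f^q$ moves every point of $4D$ by $O(\Delta^{-3/4})$. The claim follows by iteration.
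\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}}

Since $T$ is not exceptional, there are a finite partition $P_0$ and $\eps_0\in(0,1)$ satisfying one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\limsup_n\log S(P_0,\eps_0,n)/\log n>0$;
\item $\mu\{x:P_0(T^nx)\ne P_0(x)\}>\eps_0$ for all $n\ge1$.
\end{enumerate}
Put $\beta=\eps_0/8$. Given $P$, $r\ge2$ and $\eps$, choose a factor map $\psi$ onto $(V,f,\nu)$ that approximates $P\vee P_0$ so well that the following holds. There are disjoint compact subsets of $V$, one for each atom of $P\vee P_0$, such that $\psi(x)$ lies in the set belonging to the atom of $x$, except when $x$ is in a \emph{bad set} of measure less than $\min(\eps/4,\eps_0^2/20)$. Let $V^*_H$ be the set in (S3), defined with $f$ in place of $g$. We claim that
\begin{equation}\label{eq:claim}
\nu(V^*_H)>\eps_0/4\qquad\text{for infinitely many }H.
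\end{equation}
Suppose not. The sets discarded in Lemma~\ref{lem:return} have $\nu$-measure $o(1)$, because $\nu$ is absolutely continuous.

\emph{Case (a).} Let $v\notin V_H^*$ be a point that is not discarded, and let $q\le H$ be its return time. Then $\dist(f^nv,f^{n\bmod q}v)=o(1)$ uniformly for $0\le n\le e^{\eps H/5}$. So this orbit segment is determined, up to $o(1)$, by $q$ and by the position of $v$ at a precision $e^{-o(H)}$. For each length, the points that visit the bad set with frequency at least $\eps_0$ have measure at most $\eps_0/20$. Hence $S(P_0,\eps_0,n)\le e^{o(H)}$ for all $n\le e^{\eps H/5}$. Since this holds for all large $H$, it contradicts (a).

\emph{Case (b).} Fix an integer $K\ge6/\eps$. Let $v\notin V_H^*\cup V^*_{KH}$ be a point discarded at neither scale, with return times $q\le H$ and $q'\le KH$. Let $n=\operatorname{lcm}(1,\dots,H)$. For large $H$ we have $KH^2\le n\le3^H$. Since $\gcd(q,q')$ divides $n$, we can write $n=kq+k'q'$ with $0\le k<q'$ and $0\le k'\le3^H\le e^{\eps KH/5}$. Apply Lemma~\ref{lem:return} first to $f^{k'q'}$ at scale $KH$ and then to $f^{kq}$ at scale $H$. This gives $\dist(f^nv,v)=o(1)$. So $P_0(T^nx)=P_0(x)$ outside a set of measure $\eps_0/2+\eps_0^2/10+o(1)$, which contradicts (b).

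This proves \eqref{eq:claim}. Choose a smooth positive probability measure $m$ with $\|m-\nu\|<\min(\eps/8,\beta)$, and couple it with $\mu$ so that $v=\psi(x)$ with probability $>1-\eps/8$. Choose $n_0$ with $\|Df^{\pm n_0}\|<e^{\eps n_0/C_r}$. This inequality persists near $f$. So by Lemma~\ref{lem:growth}, (S1) holds with one constant $B$ throughout a $C^r$ neighborhood of $f$. Increase $B$ so that the compact sets above are at distance $>3/B$ from each other.

For large $H$ as in \eqref{eq:claim}, let $\xi$ be a finite-valued map that is within $e^{-H}/2$ of $\psi$ outside a set of measure $\eps/4$. Then (S0) holds, and $f$ satisfies (S2)--(S4) for every $L$. For fixed $L$ these three conditions are open in the $C^1$ topology. Hence they hold for a $C^\infty$ diffeomorphism $g$ that is $C^r$-close to $f$.\qed

\subsection{Proof of Theorem \ref{thm:A}}

The ergodic transformations and the rigid transformations form $G_\delta$ sets. The number $S(P,\eps,n)$ is upper semicontinuous in $T$. By Markov's inequality, $S(P,\eps,n)\le S(P',\eps/3,n)$ if $P$ and $P'$ differ on a set of measure less than $\eps^2/9$. So subpolynomial complexity can be tested on countably many pairs $(P,\eps)$. Thus the non-exceptional ergodic transformations form a Borel set $\mathcal N$.

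Fix countable families of the following objects: one Riemannian manifold $V$ of each diffeomorphism type; measures $m$ that are dense in total variation; a dense set of finite partitions; finite-valued maps $\xi$ that are dense in measure; and rational $\beta,\eps,B$. Let $\mathcal C$ be the set of $T$ that satisfy Definition~\ref{def:shadow} for some $d$, with the quantifiers over these objects restricted to the countable families. Every $T\in\mathcal C$ is shadowable, since (S0) is stable under small changes of $P$. Conversely, all choices in the proof of Proposition~\ref{prop:nec} can be made within the families. By Theorem~\ref{thm:real} and Proposition~\ref{prop:nec}, the set in Theorem~\ref{thm:A} is $\mathcal N\cap\mathcal C$.

Fix all the data of Definition~\ref{def:shadow} up to and including $L$. Conditions (S0)--(S3) do not involve $T$. For a given $g$, the existence of a coupling with (S4) is an open condition on the law of $(\xi\circ T^n)_{0\le n\le L}$, and this law depends continuously on $T$. So the transformations for which some $g$ works form an open set. All remaining quantifiers are countable. Hence $\mathcal C$ is Borel.

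It remains to choose the models. By the Lindel\"of property, countably many maps $g$ suffice to cover each of the open sets just described. Run the process of Section~\ref{sec:proof} with the least admissible $d$ and the first admissible $\beta$. Whenever it calls on Definition~\ref{def:shadow}, take the first object in the relevant countable family for which the rest of the definition holds. By the previous paragraph, each such choice is a Borel function of $T$. The conclusions of Proposition~\ref{prop:slow}, Lemma~\ref{lem:code} and Proposition~\ref{prop:step} do not mention $T$. So all other choices that enter $F_j$ can be fixed as functions of finitely many of these discrete choices. Each $F_j$ is then a Borel function of $T$ with countably many values, and $F=\lim F_j$ is a Borel function of $T$.\qed

\end{document}
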